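# Certified readout of sparse entangled outputs in noisy quantum processors with an optimal number of shots

Claude

*Autonomous unpublished manuscript*

## Abstract

The benchmark assigned to an entangling circuit depends on how its readout is analyzed. Counting joint outcomes is better than multiplying single-qubit probabilities, but it still underrates a perfect circuit, by a factor that grows exponentially with the number $n$ of qubits. We introduce a third paradigm, "certified readout probabilities". For any ideal output supported on $k$ strings, it gives a rigorous lower bound on the Hellinger fidelity that the processor reaches before readout. Nothing is assumed about the actual output. For independent, calibrated readout errors of contrast $\rho$, accuracy $\varepsilon$ takes $O\big((nv+k^{O(\log(2/\rho))})/\varepsilon^2\big)$ shots, where $v=(1-\rho^2)/(4\rho^2)$. We prove lower bounds for both terms and determine the cost of tightening the certificate. We also determine which sparse entangled states can have their full quantum fidelity certified with polynomially many noisy single-qubit measurements.

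## 1 Introduction

Superconducting processors now run entangling circuits on large registers, and every assessment of such a circuit passes through an imperfect readout. A low measured fidelity may come from the gates or from the detectors. The analysis of the recorded shots has to separate the two.

Stasino et al. [1] studied this question on a pair of transmons. For Bell circuits they found Hellinger fidelities of about 50% with "multiplied readout probabilities", and 63–64% with "conditional readout probabilities", which count joint outcomes. Neither number is corrected for readout errors. The corrections with known guarantees for general outputs either need superpolynomially many shots in $n$, or assume that the processor emits only a few distinct strings. That assumption is part of what a benchmark should test.

In this work we show that only the *ideal* output needs to be sparse. We construct estimators that are exactly unbiased when the processor stays on the ideal support and can only underestimate when it leaves it. They give a fidelity certificate whose shot count is optimal in the register size, for every sparse target. The work is theoretical, and we report no measurements or simulations.

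## 2 Reading out entangled registers: from Bell pairs to sparse outputs

Let $p$ be the ideal distribution on $\{0,1\}^n$, and let $q$ be the distribution that the processor would give with a perfect readout. The Hellinger fidelity and distance are

$$H(p,q)=\Big(\sum_x\sqrt{p_xq_x}\Big)^2,\qquad D_H(p,q)=\sqrt{1-\sqrt{H(p,q)}} .$$

We assume that the support $S$ of $p$ has at most $k$ strings, with $k\ge2$. Bell and Greenberger–Horne–Zeilinger (GHZ) states have $k=2$, and W states have $k=n$.

Suppose that the readout flips each bit independently with probability $0<\eta<1/2$, and put

$$\rho=1-2\eta,\qquad v=\eta(1-\eta)/\rho^2 .$$

For a perfect GHZ state and infinitely many shots, the two paradigms of Ref. [1] give

$$H_{\rm mult}=2^{1-n},\qquad H_{\rm cond}=(1-\eta)^n+\eta^n. \tag{1}$$

The first value follows because all marginals are uniform. The second follows because each ideal string is recorded with probability $[(1-\eta)^n+\eta^n]/2$. For $n=2$, the first value explains the observed 50%. The second equals 63% at $\eta\approx0.245$, even with flawless gates.

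Inverting the calibration matrix [2] removes this bias, but the estimator of $q_s$ has second moment $(1+v)^n$ on the input $s$. Subspace methods [3,4] and Bayesian unfolding [5], including its version for analog data [6], reduce the classical cost. To our knowledge, they have no polynomial-shot fidelity guarantee that holds for all $q$.

The strongest general guarantees come from *population recovery* [7–11]. If $q$ is promised to be $k$-sparse, De, Saks and Tang [9] learn it with a number of shots polynomial in $n$ and $(k/\varepsilon)^{\tilde O(\rho^{-4})}$. Without this promise, estimating one probability to $\pm\varepsilon$ takes $\exp\Theta\big((nv\log^2(1/\varepsilon))^{1/3}\big)$ shots for large $n$ [10,11].

Verification with noisy detectors has been analyzed for stabilizer, GHZ and W states [12], and through convex optimization [13]. Dicke states can be certified with local parent Hamiltonians [14]. For general sparse states, the recent protocol of Lee, Jiang and Sharma [15] uses single-qubit measurements and handles readout errors with an overhead $\exp O(n\eta)$.

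## 3 Methods

### 3.1 Readout model

Shots are independent and identically distributed, and $\eta$ is known. In each shot a string $x\sim q$ is recorded as a noisy string $y$.

Our upper bounds also cover asymmetric and qubit-dependent errors. Suppose that a qubit has error probabilities $\eta_0\le\eta_1$ in the states 0 and 1, with $\eta_0+\eta_1<1$. Changing each recorded 0 into 1 with probability $(\eta_1-\eta_0)/(1+\eta_1-\eta_0)$ makes both errors equal to $\eta_1/(1+\eta_1-\eta_0)<1/2$. The opposite case is symmetric. Further random flips in software bring all qubits to a common $\eta$.

A *certificate* of tolerance $\tau\ge1$ and accuracy $\varepsilon$ is an analysis that returns $L\in[0,1]$ such that, **for every $q$**, with probability at least $1-\delta$,

$$1-H(p,q)\;\le\;1-L\;\le\;\tau\,[1-H(p,q)]+\varepsilon . \tag{2}$$

Thus $L$ does not exceed the true fidelity, and a perfect circuit receives $L\ge1-\varepsilon$.

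A *statistic* is a function of one recorded string and of classical random numbers. Its *response* $\langle A\rangle_x$ is its mean given $x$. The basic example is

$$e_a(y_j)=\frac{\mathbf 1\{y_j=a\}-\eta}{\rho},\qquad a\in\{0,1\},$$

which has response $\mathbf 1\{x_j=a\}$, variance $v$, and modulus at most $1/\rho$. We write $d$ for the Hamming distance and $x_I$ for the restriction of $x$ to a set $I$ of qubits. The letters $C,C_0,c$ denote positive universal constants.

### 3.2 Readout technique and analysis

The analysis has two ingredients. The first replaces matrix inversion by a one-sided version of it.

**Lemma 1.** *For every set $S\subseteq\{0,1\}^m$ of at most $k$ strings, there are statistics $A_s$, $s\in S$, with*

$$\langle A_s\rangle_x=\mathbf 1\{x=s\}\ \ (x\in S),\qquad \langle A_s\rangle_x\le0\ \ (x\notin S),$$

*and $|A_s|\le(m+1)\,k^{C_0\log_2(2/\rho)}$.*

The second detects any departure from a reference string.

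**Lemma 2.** *For every $\kappa\ge1$ and every string $u$ on at most $n$ qubits, there is a statistic $\Psi_u$ with response $0$ at $x=u$ and response in $[1,20\kappa]$ elsewhere. For every $x$, its root mean square is at most*

$$\Gamma=40\kappa\,5^{D},\qquad D=2+\big\lfloor (nv/\kappa^2)^{1/3}\big\rfloor .$$

The proofs are in Apps. A and B. To combine the lemmas, fix $\kappa$ and put $r=\lceil2\rho^{-2}\ln(80k\kappa)\rceil$. The analysis has four steps.

1. For each pair $s,t\in S$, select $\min\{r,d(s,t)\}$ qubits on which they differ. Let $I$ be the set of selected qubits. Apply Lemma 1 to the distinct strings $s_I$, obtaining statistics $A_s$ of $y_I$.

2. In each shot, find the string $\hat t\in S$ closest to $y$ on $I$. Let $W_0$ be the statistic of Lemma 2 on the remaining qubits $I^c$, with reference $\hat t_{I^c}$. Put
$$W=2\Big(W_0-\sum_{s\in S}\langle W_0\rangle_s\,A_s\Big).$$

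3. Use medians of means to estimate each $\mathbb E A_s$ within $\varepsilon/(32k)$, and $\mathbb EW$ within $\varepsilon/16$. Subtract the margin from each of the former to get $\alpha_s^-$. Add the margin to the latter to get $\lambda^+$. Replace negative values by zero.

4. Return $L=(1-D_+^2)^2$, where
$$D_+=\min\Big\{1,\ \Big(1-\sum_{s}\sqrt{p_s\alpha^-_s}\Big)_+^{1/2}+\sqrt{\lambda^+}\Big\}.$$

The numbers $\alpha^-_s$ bound the probabilities on $I$ from below. The number $\lambda^+$ bounds from above the probability that $I$ shows an ideal pattern while the other qubits disagree with it. All coefficients depend only on $S$, $\eta$ and $\kappa$, and cost no shots.

## 4 Results

Write $K=k^{C\log_2(2/\rho)}$, with $C$ sufficiently large. This quantity does not depend on $n$.

**Theorem 1 (certified Hellinger fidelity).** *For every target supported on at most $k$ strings, every $\kappa\ge1$ and all $\varepsilon,\delta\in(0,1)$, the analysis above is a certificate of tolerance $C\kappa+K$ using*

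$$N\le C\Big[\kappa^2\,e^{C(nv/\kappa^2)^{1/3}}+K\Big]\frac{\ln(2/\delta)}{\varepsilon^2} \tag{3}$$

*shots. In particular, $\kappa=\max\{1,\sqrt{nv}\}$ gives*

$$N=O\Big(\frac{nv+K}{\varepsilon^2}\ln\frac2\delta\Big),\qquad \tau=O(\sqrt{nv}+K). \tag{4}$$

The proof is in App. C. The next theorem, proved in App. D, applies to every analysis of the recorded strings.

**Theorem 2 (optimality).** *Let $k\le n/2$, $\varepsilon\le1/4$ and $\delta=1/3$.*

*(a) For every target, a certificate of any tolerance needs $N\ge nv/(24\varepsilon^2)$.*

*(b) For some target, a certificate of any tolerance needs $N\ge\big(k^{2\log_2(1/\rho)}-1\big)/(48\varepsilon^2)$.*

*(c) If $n\ge2v^2$, then for every target a certificate of tolerance $\tau$ needs $N\ge\frac13\exp\big[c\,(nv/\tau^2)^{1/3}\big]$.*

Under the hypotheses of Theorem 2, the two theorems have three consequences.

- When $nv\ge K$, the optimal shot count is $\Theta(nv/\varepsilon^2)$ for **every** target, with universal constants.
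- For $\rho\le1/2$, the optimal count for the hardest target is $\Theta\big((nv+k^{\Theta(\log(1/\rho))})/\varepsilon^2\big)$.
- For fixed $k$, $\eta$ and $\varepsilon$, the best tolerance attainable with polynomially many shots has order $\sqrt n/(\log n)^{3/2}$.

Table 1 compares the methods.

**Table 1.** Readout analyses for a $k$-sparse target at fixed confidence.

| Analysis | Assumption on $q$ | Shots | Outcome |
|---|---|---|---|
| Multiplied or conditional [1] | none | any number | biased, Eq. (1) |
| Matrix inversion [2] | none | exponential in $n$ | unbiased probabilities |
| Sparse recovery [9] | $k$-sparse | polynomial | estimate, if the assumption holds |
| General recovery [10,11] | none | $\exp\Theta(n^{1/3})$ at fixed $\eta,\varepsilon$ | two-sided estimate |
| Theorem 1 | none | $O((nv+K)/\varepsilon^2)$ | certified lower bound |

A computational-basis distribution cannot distinguish a Bell pair from a classical mixture. We therefore also consider the quantum fidelity $F=\langle\Phi|\sigma|\Phi\rangle$ of an arbitrary state $\sigma$ with a target

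$$|\Phi\rangle=\sum_{s\in S}\Phi_s|s\rangle,\qquad 2\le|S|\le k,\qquad p_{\min}=\min_{s\in S}|\Phi_s|^2 .$$

Each qubit is now measured once per shot in a basis of our choice, with the same readout error. Certificates are defined by Eq. (2) with $F$ in place of $H$. Let $h$ be the smallest integer such that any two strings of $S$ are joined by a path in $S$ with steps of Hamming length at most $h$.

**Theorem 3 (certified quantum fidelity).** *Nonadaptive single-qubit Pauli measurements give a certificate for $F$ with*

$$N=O\Big(\Big[nv+\frac{Kh^4}{p_{\min}^2\,\rho^{2h}}\Big]\frac{\ln(2/\delta)}{\varepsilon^2}\Big),\qquad \tau=O\Big(\sqrt{nv}+\frac{Kh^2}{p_{\min}}\Big).$$

*Conversely, for $\varepsilon\le p_{\min}$ and $\delta=1/3$, every certificate needs $N\ge2\rho^{-h}/(3k)$, even with adaptively chosen bases.*

The proof is in App. E. Fix $\eta$, and consider a family of targets with $k$ and $1/p_{\min}$ polynomial in $n$. Then certification with ${\rm poly}(n,1/\varepsilon)$ shots is possible **if and only if $h=O(\log n)$**. W states and Dicke states with a fixed excitation number have $h=2$, whatever their phases. GHZ states have $h=n$.

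## 5 Discussion and concluding remarks

Conditional counting retains the correlations that multiplied probabilities discard, but it still charges the circuit for the errors of the detectors. Certified probabilities remove that charge. A perfect Bell circuit is certified arbitrarily close to 100% at every $\eta<1/2$. The same holds for any sparse target, at a cost linear in the register size.

The gain over population recovery comes from asking for a one-sided bound. Theorem 2(c) shows that this concession is necessary: at constant tolerance the cost returns to $\exp\Omega(n^{1/3})$, in agreement with Refs. [10,11]. Theorem 3 then separates populations from coherences. The populations of a GHZ state can be certified with $O(n)$ shots at fixed noise and accuracy, whereas its quantum fidelity needs exponentially many.

The results have three limitations. First, readout errors must be independent and calibrated, so crosstalk and drift are not covered. Second, the exponent in $K$ is large and has not been optimized; for a Bell pair, ordinary inversion remains the practical choice. Third, the certificate is informative only when the true infidelity is below about $1/\tau$. For the dependence on $n$, Theorem 2(c) shows that this last restriction cannot be avoided.

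In conclusion, a sparse ideal output is enough for a rigorous readout analysis with an optimal dependence on the register size. No hypothesis on what the processor actually produced is needed.

## Appendix A: One-sided readout inversion

We prove Lemma 1. The parity identity in Step 1 underlies the erasure estimator of Ref. [7]. The filter in Step 3 is due to Lovett and Zhang [8]. Inclusion–exclusion on a downward-closed family, and its product with the filter, come from Ref. [9]. Those constructions control the response only on a promised support. Here each step must also control its sign at all other strings.

**Step 0: reduction to $m\le k-1$.** Some set $B$ of at most $k-1$ qubits distinguishes the strings of $S$ [16]. Indeed, adding a qubit that separates two equal restrictions increases the number of distinct restrictions.

Suppose that the lemma holds on $B$, with statistics $|A'_s|\le M_0$. Put

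$$A_s=A'_s-\Big(1-\sum_{t\ne s}A'_t\Big)\sum_{j\notin B}e_{1-s_j}(y_j).$$

The two factors of the product are independent given $x$. The response is therefore $0$ if $x_B=t_B$ for some other $t\in S$. It is $1-d(x,s)$ if $x_B=s_B$, and it is nonpositive otherwise. Also $|A_s|\le M_0+(1+kM_0)m/\rho$.

It remains to treat $m\le k-1$ with $M_0=k^{O(\log(2/\rho))}$. Set

$$b=\lceil\log_23k\rceil,\qquad \ell=\lceil27+5\log_2(1/\rho)\rceil,\qquad \Lambda=2^{b(\ell+7)},\qquad R=\frac{2b(\ell+9)}{\rho^2}.$$

For integers $\ell\ge27$, induction gives $(\ell+9)^2\le2^{11+(\ell-27)/5}$. Since $\rho^{-4}\le2^{4(\ell-27)/5}$, we have

$$2^{16}(\ell+9)^2\rho^{-4}\le2^\ell. \tag{5}$$

Fix $s\in S$, and let $S_0=\{t\in S:d(s,t)\le R\}$.

**Step 1: random thinning.** For a uniformly random subset $J'$ of a set $J$ of qubits,

$$\mathbf 1\{x_J=t_J\}=\mathbb E_{J'}(-1)^{d(x_{J'},t_{J'})}.$$

Moreover,

$$(-1)^{d(x_{J'},t_{J'})}\ge-1+2\sum_u\mathbf 1\{x_{J'}=u\},$$

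where $u$ runs over the distinct restrictions to $J'$ of strings in $S_0$ that have even distance from $t_{J'}$. Equality holds for $x\in S_0$.

The new indicators have nonnegative coefficients, so the substitution can be iterated. Start from $\mathbf 1\{x=s\}$ and iterate $\ell$ times, using one common subset at each level. We obtain a random set $J$, containing each qubit independently with probability $2^{-\ell}$, and a random function

$$g(x)=-\gamma_0+\sum_u\gamma_u\mathbf 1\{x_J=u\}.$$

Here each $u$ is a restriction of a string in $S_0$. The numbers $\gamma_0,\gamma_u$ are nonnegative and sum to at most $(2k+1)^\ell\le2^{b\ell}$. We have $\mathbb Eg(x)\le\mathbf 1\{x=s\}$ everywhere, with equality on $S_0$.

**Step 2: low-degree lower bounds.** Fix $J$ and $u$, and write $U(x)=\{j\in J:x_j\ne u_j\}$. Let $\Delta$ consist of all subsets of those $U(t)$, $t\in S_0$, that have fewer than $2b$ elements. This family is downward closed, contains $\emptyset$, and has size at most $2^{3b}$.

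Let $\partial\Delta$ consist of the sets outside $\Delta$ obtained by adding one element of $J$ to a member of $\Delta$. Define

$$P_u(x)=\sum_{V\in\Delta}(-1)^{|V|}\mathbf 1\{V\subseteq U(x)\}-|\Delta|\sum_{V\in\partial\Delta}\mathbf 1\{V\subseteq U(x)\}.$$

If $U(x)\in\Delta$, the second sum vanishes and $P_u(x)=\mathbf 1\{x_J=u\}$. Otherwise $U(x)$ contains a minimal nonmember of $\Delta$. That set lies in $\partial\Delta$, so $P_u(x)\le0$. The absolute coefficients of $P_u$ sum to at most $(m+1)|\Delta|^2\le2^{7b}$.

Put $G=-\gamma_0+\sum_u\gamma_uP_u$. Then $G\le g$ everywhere. The function $G$ is a combination of indicators that each fix at most $2b$ bits, and its absolute coefficients sum to at most $\Lambda$.

On $S_0$ we have $G=g$, unless two strings of $S_0$ differ on at least $2b$ qubits of $J$. Their distance is at most $2R$, so this event has probability at most $(k^2/2)(eR\,2^{-\ell}/b)^{2b}$. Since $|G|,|g|\le\Lambda$, Eq. (5) gives, for $t\in S_0$,

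$$0\le\mathbf 1\{t=s\}-\mathbb EG(t)\le\big[2^{14}(\ell+9)^2\rho^{-4}2^{-\ell}\big]^b\le2^{-2b}. \tag{6}$$

**Step 3: suppressing distant strings.** Let $\omega(x)$ be the probability that a readout of $x$ is strictly closer to $s$ than to every string in $S\setminus S_0$. By Hoeffding's inequality,

$$\Pr[\text{at least half of } w \text{ given bits flip}]\le e^{-\rho^2w/2}. \tag{7}$$

Since $e^{-\rho^2R/2}\le2^{-2b}/\Lambda$, we get $\omega(t)\le2^{-2b}/\Lambda$ for $t\in S\setminus S_0$, and $\omega(s)\ge1-2^{-2b}$. Together with Eq. (6), this shows that $f_s=\omega\,\mathbb EG$ satisfies

$$f_s(x)\le\mathbf 1\{x=s\}\ \text{ for all }x,\qquad \mathbf 1\{t=s\}-f_s(t)\le2^{1-2b}\ \text{ for }t\in S. \tag{8}$$

To realize $f_s$ as a response, draw $G$ at random and treat its terms separately. For a term $\mathbf 1\{x_V=a\}\,\omega(x)$, replace $y_V$ by a classically simulated readout of $a$. Evaluate the indicator of the event defining $\omega$ on the resulting string, and multiply it by $\prod_{j\in V}e_{a_j}(y_j)$.

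The two factors are independent given $x$, so the product has the required response. Summing the terms gives a statistic $\hat f_s$ with response $f_s$ and $|\hat f_s|\le\Lambda\rho^{-2b}$.

**Step 4: exact correction.** By Eq. (8), the matrix $\Xi_{st}=\mathbf 1\{s=t\}-f_s(t)$ on $S\times S$ is entrywise nonnegative, with row sums at most $2k\,2^{-2b}\le1/2$. Hence $(1-\Xi)^{-1}=\sum_{j\ge0}\Xi^j$ is entrywise nonnegative, with row sums at most 2. Put

$$A'_s=\sum_{t\in S}\big[(1-\Xi)^{-1}\big]_{st}\,\hat f_t .$$

The response is exact on $S$ by construction. It is nonpositive outside $S$, because every $f_t$ is nonpositive there. Finally, $|A'_s|\le2\Lambda\rho^{-2b}=k^{O(\log(2/\rho))}$. ∎

## Appendix B: Detecting departures from a reference string

We prove Lemma 2. Generating functions of the Hamming weight are also the starting point of Refs. [10,11]. For $z\in[0,1]$, the statistic

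$$Z_z=\prod_j\big[1-(1-z)\,e_{1-u_j}(y_j)\big]$$

has response $z^w$, where $w=d(x,u)$. Each factor has second moment at most $1+(1-z)^2v$. The root mean square of $Z_z$ is therefore at most $e^{nv(1-z)^2/2}$.

Let $T_j$ be the Chebyshev polynomials, and consider the Fejér polynomial

$$Q(t)=\frac1{D^2}\sum_{|j|<D}(D-|j|)\,T_{|j|}(t)=\sum_{i<D}Q_it^i,\qquad Q(\cos\theta)=\frac{\sin^2(D\theta/2)}{D^2\sin^2(\theta/2)} .$$

We have $Q(1)=1$ and $0\le Q\le1$ on $[0,1]$. The Chebyshev recurrence gives $\sum_i|Q_i|\le3^D$. Set $z=1-1/(\kappa D^2)$ and

$$\Psi_u=20\kappa\Big(1-\sum_{i<D}Q_iZ_{z^i}\Big).$$

Its response is $20\kappa[1-Q(z^w)]$, which vanishes at $w=0$ and never exceeds $20\kappa$. Since $1-z^i\le1/(\kappa D)$ and $nv/\kappa^2\le D^3$, its root mean square is at most $20\kappa(1+3^De^{D/2})\le\Gamma$.

For $w\ge1$, write $z^w=\cos\theta$ with $0<\theta\le\pi/2$. Then $\theta^2\ge2/(\kappa D^2)$. If $\theta\le\pi/D$, the inequality $1-\cos j\theta\ge2j^2\theta^2/\pi^2$ gives

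$$1-Q(\cos\theta)\ge\frac{\theta^2(D^2-1)}{3\pi^2}\ge\frac1{2\pi^2\kappa}\ge\frac1{20\kappa}.$$

If $\theta>\pi/D$, then $Q(\cos\theta)\le[D\sin(\pi/2D)]^{-2}\le1/2$. In both cases the response is at least 1. ∎

## Appendix C: Validity and cost of the certificate

We prove Theorem 1. Let $M$ be the bound of Lemma 1 for $m=|I|\le k^2r/2$.

**The statistic $W$.** Two strings of $S$ that differ outside $I$ also differ on at least $r$ qubits of $I$. If $x_I=s_I$, Eq. (7) therefore gives

$$\Pr[\hat t_{I^c}\ne s_{I^c}]\le ke^{-\rho^2r/2}\le\frac1{80\kappa}.$$

The readouts on $I$ and $I^c$ are independent given $x$. By Lemma 2:

- $0\le\langle W_0\rangle_x\le20\kappa$ for all $x$;
- $\langle W_0\rangle_s\le1/4$ for $s\in S$;
- $\langle W_0\rangle_x\ge79/80$ if $x_I=s_I$ and $x\ne s$.

By Lemma 1, $\langle W\rangle_x$ then vanishes on $S$, is at least 1 in the third case, and is nonnegative everywhere. It is at most $40\kappa+kM$. The root mean square of $W$ is at most $2\Gamma+kM$.

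Define

$$\alpha_s=\Pr_{x\sim q}[x_I=s_I],\qquad \lambda=1-q(S),\qquad \lambda'=\sum_{s\in S}(\alpha_s-q_s).$$

Averaging the responses over $q$ gives

$$\alpha_s-M\lambda\le\mathbb EA_s\le\alpha_s,\qquad \lambda'\le\mathbb EW\le(40\kappa+kM)\lambda .$$

**Sampling.** A median of means estimates a variable of root mean square $\beta$ within $t$, with failure probability $\delta$, from $O(\beta^2t^{-2}\ln(2/\delta))$ samples. By a union bound, all the estimates meet their margins with $O\big((\Gamma^2+k^4M^2)\varepsilon^{-2}\ln(2/\delta)\big)$ shots. On that event,

$$\alpha^-_s\le\alpha_s,\qquad \sum_s(\alpha_s-\alpha_s^-)\le kM\lambda+\frac\varepsilon{16},\qquad \lambda'\le\lambda^+\le(40\kappa+kM)\lambda+\frac\varepsilon8 .$$

**The two inequalities.** Complete each subprobability vector on $S$ with one extra outcome carrying the missing mass. Merging the strings outside $S$ in this way does not change $D_H(p,q)$. If $a\le a'$ entrywise on $S$, bounding each geometric mean below by the minimum gives $D_H(a,a')^2\le\sum_s(a'_s-a_s)$.

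The triangle inequality now yields

$$D_H(p,q)\le D_H(p,\alpha)+\sqrt{\lambda'}\le D_H(p,\alpha^-)+\sqrt{\lambda^+}.$$

Hence $D_H(p,q)\le D_+$, that is, $L\le H$.

In the other direction, $D_H(p,\alpha)^2\le1-\sqrt H\le1-H$. Also $\lambda\le1-H$, by the Cauchy–Schwarz inequality. Therefore

$$\begin{aligned}1-L&\le2D_+^2\le4D_H(p,\alpha^-)^2+4\lambda^+\\&\le8D_H(p,\alpha)^2+8\sum_s(\alpha_s-\alpha^-_s)+4\lambda^+\\&\le(8+160\kappa+12kM)(1-H)+\varepsilon .\end{aligned}$$

Finally, $k^2M\le K_0\ln(80\kappa)$ for some $K_0=k^{O(\log(2/\rho))}$. Since $\ln t\le\sqrt t$, we get $k^2M\le40\kappa+K_0^2$. This gives the stated tolerance and Eq. (3). ∎

## Appendix D: Lower bounds on the number of shots

We prove Theorem 2. Distinguishing two hypotheses with error at most $1/3$ requires total variation distance at least $1/3$ between the $N$-shot laws. In terms of the single-shot total variation and $\chi^2$ divergence, this implies

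$$N\ge\frac1{3\,{\rm TV}},\qquad N\ge\frac1{3\chi^2}. \tag{9}$$

The second bound follows from $(1+\chi^2)^N-1\ge4/9$.

Take $B$ as in App. A, and let $\nu=n-|B|\ge n/2$. For a distribution $\pi$ on $\{0,\dots,\nu\}$, define $q_\pi$ as follows. Draw $s\sim p$ and $w\sim\pi$, and flip $w$ uniformly chosen qubits outside $B$. Any such flip leaves $S$, so $H(p,q_\pi)=\pi(0)$.

Let $P_\pi$ be the law of the $\nu$-bit flip pattern after readout noise. A shot from $q_\pi$ can be generated from a sample of $P_\pi$ without knowing $\pi$. It therefore suffices to bound divergences between the laws $P_\pi$.

Under the law $P_0$ of pure noise, the likelihood ratio for flipping qubit $j$ is $1+\xi_j$. The $\xi_j$ are independent, with mean zero and variance $1/v$. Writing $(w)_j$ for the falling factorial, we have

$$\frac{dP_\pi}{dP_0}=\sum_V\frac{\mathbb E_\pi(w)_{|V|}}{(\nu)_{|V|}}\prod_{j\in V}\xi_j .$$

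The products are orthogonal, so

$$\Big\|\frac{dP_\pi}{dP_0}-\frac{dP_{\pi'}}{dP_0}\Big\|_{L^2(P_0)}^2=\sum_{j\ge1}\binom\nu j v^{-j}\Big(\frac{\mathbb E_\pi(w)_j-\mathbb E_{\pi'}(w)_j}{(\nu)_j}\Big)^2 . \tag{10}$$

**Part (a).** Let $\pi$ give mass $1-2\varepsilon$ to 0 and mass $2\varepsilon$ to 1. A certificate distinguishes $p$ from $q_\pi$. Equation (10) gives $\chi^2\le4\varepsilon^2/(\nu v)$, and Eq. (9) gives the claim.

**Part (b).** Let $p$ be uniform on the even-parity strings of $j=\lfloor\log_2k\rfloor+1$ qubits, with all other qubits zero. Let $q$ move mass $2\varepsilon$ uniformly to the odd-parity strings, so that $H(p,q)=1-2\varepsilon$. On these $j$ qubits, the recorded laws are

$$2^{-j}\big[1+\rho^j(-1)^{|y|}\big]\qquad\text{and}\qquad2^{-j}\big[1+(1-4\varepsilon)\rho^j(-1)^{|y|}\big].$$

Their divergence is $\chi^2=16\varepsilon^2/(\rho^{-2j}-1)$. Equation (9) and $j>\log_2k$ give the claim.

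**Part (c).** We use the method of moment matching (see, e.g., Ref. [17]). Put

$$a=\lceil8\tau\rceil+1,\qquad D=\Big\lfloor\Big(\frac{\nu v}{4ea^2}\Big)^{1/3}\Big\rfloor .$$

We will show $N\ge2^{D+1}/3$, which implies the claim because $a\le10\tau$. The case $D=0$ is trivial, so let $D\ge1$.

Consider the nodes $1,a,4a,\dots,aD^2$. They are admissible weights, since $aD^2\le(\nu v)^{2/3}\le\nu$. Lagrange interpolation expresses the value at 0 of any polynomial of degree at most $D$ through its values at these nodes. The coefficient of node 1 is $\prod_{j=1}^D aj^2/(aj^2-1)>0$. The coefficient of node $aj^2$ has modulus

$$\frac{1}{aj^2-1}\cdot\frac{2(D!)^2}{(D-j)!\,(D+j)!}\le\frac2{(a-1)j^2}.$$

These moduli sum to at most $4/(a-1)\le1/(2\tau)$.

Let $\mu$ be the unit mass at 0 minus the interpolation coefficients placed at their nodes. It annihilates all polynomials of degree at most $D$. Normalize its positive and negative parts, which have equal mass, to obtain $\pi$ and $\pi'$. Their first $D$ moments agree, and

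$$\pi(0)\ge1-\frac1{2\tau},\qquad \pi'(0)=0 .$$

With probability at least $2/3$, a certificate returns $L\ge1/4$ on $q_\pi$, and likewise $L=0$ on $q_{\pi'}$. It therefore distinguishes them.

Since $(w)_j/(\nu)_j\le(aD^2/\nu)^j$, the right-hand side of Eq. (10) is at most

$$\sum_{j>D}\frac1{j!}\Big(\frac{a^2D^4}{\nu v}\Big)^j\le\sum_{j>D}\Big(\frac{D}{4j}\Big)^j\le4^{-D}.$$

Thus ${\rm TV}\le2^{-D-1}$, and Eq. (9) completes the proof. ∎

## Appendix E: Certifying coherences

We prove Theorem 3. We use a parent Hamiltonian as a fidelity witness [18] and compare amplitudes along the edges of a graph, as in Ref. [19]. Matrix entries are measured in random Pauli bases, as in Ref. [15]. Lemma 1 replaces the long projectors whose readout correction would cost exponentially many shots.

**Upper bound.** Choose a spanning tree on $S$ with edges of length at most $h$. Let $I$ now be the set of qubits that are not constant on $S$. Each of them changes along some edge, so $|I|\le(k-1)h$, and $|\Phi\rangle=|\Phi_I\rangle\otimes|u\rangle$ for a string $u$.

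Let $F_I$ be the fidelity on $I$, and let $\lambda_u=\Pr[x_{I^c}\ne u]$. The two corresponding projectors commute, so

$$\max\{1-F_I,\lambda_u\}\le1-F\le(1-F_I)+\lambda_u. \tag{11}$$

Lemma 2 with $\kappa=\max\{1,\sqrt{nv}\}$ gives a statistic with mean in $[\lambda_u,20\kappa\lambda_u]$ and second moment $O(1+nv)$. From here on we work on $I$ and drop the subscript from $\Phi_I$.

Let $\Pi$ project onto the span of $S$. Let $M\le h\,k^{O(\log(2/\rho))}$ be the bound of Lemma 1 on $I$. Define

$$\mathcal E_0=k\sum_{\text{edges }st}|\chi_{st}\rangle\langle\chi_{st}|,\qquad \langle\chi_{st}|=\frac{\langle s|}{\Phi_s}-\frac{\langle t|}{\Phi_t}.$$

This operator annihilates $|\Phi\rangle$. For a vector $\sum_s\Phi_s\gamma_s|s\rangle$, the quadratic form of $\Pi-|\Phi\rangle\langle\Phi|$ is the variance of $\gamma$ under the weights $|\Phi_s|^2$. By the Cauchy–Schwarz inequality along tree paths, this variance is at most

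$$\max_{s,t}|\gamma_s-\gamma_t|^2\le k\sum_{\text{edges }st}|\gamma_s-\gamma_t|^2 .$$

Hence $\mathcal E_0\ge\Pi-|\Phi\rangle\langle\Phi|$.

Let $O_{ss}$ be the diagonal operator with entries $\langle A_s\rangle_x$. For an edge $st$ with differing qubits $V$, put

$$O_{st}=|s_V\rangle\langle t_V|\otimes O',\qquad O_{ts}=O_{st}^\dagger .$$

Here $O'$ is the diagonal response operator that Lemma 1 assigns to $s_{I\setminus V}=t_{I\setminus V}$, among the restrictions of $S$ to $I\setminus V$. Exactness on $S$ gives, for all these operators,

$$O_{st}\Pi=\Pi O_{st}=|s\rangle\langle t|,\qquad\|O_{st}\|\le M .$$

Replace each $|s\rangle\langle t|$ in $\mathcal E_0$ by $O_{st}$. The resulting Hermitian operator $\mathcal E_1$ commutes with $\Pi$, equals $\mathcal E_0$ on its range, and has norm at most $\beta=4k^2M/p_{\min}$. The operator $1-\sum_sO_{ss}$ vanishes on the range of $\Pi$ and is at least 1 on its complement. Therefore

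$$\mathcal E=\mathcal E_1+(1+\beta)\Big(1-\sum_sO_{ss}\Big)$$

satisfies $\mathcal E\ge1-|\Phi\rangle\langle\Phi|$, $\mathcal E|\Phi\rangle=0$ and $\|\mathcal E\|\le Kh^2/p_{\min}$. It follows that

$$1-F_I\le{\rm tr}(\sigma_I\mathcal E)\le\frac{Kh^2}{p_{\min}}(1-F_I).$$

To estimate $O_{st}$, measure $I\setminus V$ in the computational basis, and measure each qubit of $V$ in a random $X$ or $Y$ basis. Divide each of the latter $\pm1$ outcomes by $\rho$, and multiply the $Y$ outcomes by $\pm i$. This estimates the corresponding factor $(X\pm iY)/2$ without bias. The product with the statistic of Lemma 1 has modulus at most $M\rho^{-h}$.

Choosing at random among the edges and the all-$Z$ setting, and reweighting, gives an unbiased estimator of ${\rm tr}(\sigma_I\mathcal E)$ bounded by $Kh^2\rho^{-h}/p_{\min}$. Estimate the sum of this mean and the mean of $\Psi_u$ within $\varepsilon/2$, and add $\varepsilon/2$. Take the result, clipped to $[0,1]$, as $1-L$. Equation (11) and the median-of-means bound give the stated tolerance and cost.

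**Lower bound.** By minimality of $h$, the set $S$ splits into nonempty parts $S_1,S_2$ with all cross distances at least $h$. Let $|\Phi'\rangle$ be obtained from $|\Phi\rangle$ by reversing the signs on $S_2$. If $P$ is the weight of $S_2$, its infidelity is $4P(1-P)\ge2p_{\min}>\varepsilon$. A certificate therefore distinguishes the two states.

In any basis, a noisy readout equals an ideal readout preceded by the depolarizing channel that shrinks the Bloch vector by $\rho$. Applied to all qubits, this channel maps $|s\rangle\langle t|$ to an operator of trace norm $\rho^{d(s,t)}$. The two depolarized states thus have trace distance at most

$$2\rho^h\sum_{s\in S_1}|\Phi_s|\sum_{t\in S_2}|\Phi_t|\le\frac{k\rho^h}2 .$$

Any measurement on $N$ copies, adaptive or not, that distinguishes them with error at most $1/3$ must satisfy $Nk\rho^h/2\ge1/3$. ∎
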